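\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathrm L}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Sam}{\Sub_{\mathrm{am}}}

\title[The space of amenable subalgebras]{The homeomorphism type of the space of amenable subalgebras of a finite von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a finite von Neumann algebra with separable predual and a non-zero diffuse summand. Amrutam, Fima and Jiang proved that the Effros--Mar\'echal space $\Sub(M)$ contains a closed copy of every Polish space. Under the same hypothesis, we prove that its closed subspace of amenable subalgebras is homeomorphic to $\Sub(M_a)\times\ell^2$, where $M_a$ is the atomic part of $M$. Thus the amenable subalgebras of any $\mathrm{II}_1$ factor form a copy of $\ell^2$, and $\Sub(M)\cong\ell^2$ for every diffuse amenable $M$. The last statement fails without amenability: $\Sub(\LL(\mathrm{PSL}_n(\Z)))$ is not locally connected for $n\geq5$.
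\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The von Neumann subalgebras of a finite von Neumann algebra $(M,\tau)$ with separable predual form a Polish space $\Sub(M)$. Its topology, which goes back to Effros and Mar\'echal, was identified by Haagerup and Winsl\o w \cite{HW} with pointwise convergence of conditional expectations; see also \cite{FLMP}. This space has recently served as a non-commutative Chabauty space, carrying invariant random subalgebras \cite{AHO}, confined subalgebras \cite{AJ} and uniformly recurrent subalgebras \cite{AFJ}. The applications to $C^*$-simplicity concern the subspace $\Sam(M)$ of amenable subalgebras, which is closed by \cite[Proposition 4.7]{AHO}.

Amrutam and Jiang \cite{AJ} observed that $\Sub(M)$ is not compact for diffuse $M$. Write $M=M_a\oplus M_d$, with $M_a$ atomic and $M_d$ diffuse. Amrutam, Fima and Jiang \cite[Theorem A]{AFJ} then proved a dichotomy: $\Sub(M)$ is compact if $M_d=0$, and contains a closed copy of every Polish space otherwise. This describes the subspaces of $\Sub(M)$, but gives no information on its homotopy type or local structure. Our main theorem strengthens the embedding statement to a homeomorphism, with no further hypothesis. By convention, $\Sub(0)$ is a point.

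\begin{theoremA}\label{thm:A}
Let $M$ be a finite von Neumann algebra with separable predual. If $M_d\neq0$, then
$$\Sam(M)\cong\Sub(M_a)\times\ell^2.$$
\end{theoremA}

Every Polish space is homeomorphic to a closed subset of $\ell^2$, so this contains the embedding theorem of \cite{AFJ}. The other factor $\Sub(M_a)$ is compact by their dichotomy. For amenable $M$, Theorem~\ref{thm:A} describes the whole of $\Sub(M)$.

\begin{corollaryA}\label{cor:B}
The space $\Sam(M)$ is homeomorphic to $\ell^2$ if and only if $M_d\neq0$ and $\dim M_a\leq1$. In particular, $\Sam(M)\cong\ell^2$ for every separable $\mathrm{II}_1$ factor, and $\Sub(M)\cong\ell^2$ when $M$ is the hyperfinite $\mathrm{II}_1$ factor, $\LL^\infty[0,1]$, or $\LL(\Gamma)$ for a countably infinite amenable group $\Gamma$.
\end{corollaryA}

One might now expect that $\Sub(M)\cong\ell^2$ for every $\mathrm{II}_1$ factor. Our second theorem disproves this. Near a rigid subfactor, $\Sub(M)$ retains the disconnectedness of a Chabauty space.

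\begin{theoremA}\label{thm:C}
Let $\Gamma$ be a countable group and let $\Lambda\leq\Gamma$ have property {\rm(T)}. Assume that $\{hgh^{-1}:h\in\Lambda\}$ is infinite for every $g\neq e$, and put $G=N_\Gamma(\Lambda)/\Lambda$. Then the Chabauty space $\Sub(G)$ is homeomorphic to a retract of an open subset of $\Sub(\LL(\Gamma))$. If $G$ is infinite, $\Sub(\LL(\Gamma))$ is not locally connected. This applies to $\Gamma=\mathrm{PSL}_n(\Z)$ for every $n\geq5$.
\end{theoremA}

We do not determine which non-amenable factors satisfy $\Sub(M)\cong\ell^2$. In particular, we leave the free group factors open.

The main step towards Theorem~\ref{thm:A} is to form ``convex combinations'' of finite-dimensional subalgebras $B_i$, with an error independent of their number. If the center is diffuse, we place the $B_i$ on rapidly oscillating central projections. A factor may have no non-trivial central sequences at all. There we embed $\bigoplus B_i$ arbitrarily and then move it into position by the polar part of an operator-valued circular element, in the sense of Shlyakhtenko \cite{Sh}. The modulus of this element has the same distribution for all $B_i$ and all weights, which gives the required uniformity.

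Popa's free independence theorem \cite{Po} brings this construction back into $M$. The use of that theorem to build homotopies is due to Jekel \cite{Je}, who proved that the unitary group of a separable $\mathrm{II}_1$ factor is strongly contractible. On the topological side we rely on theorems of Toru\'nczyk \cite{To} and Ferry \cite{Fe}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the preliminaries, and Section~\ref{sec:mix} constructs the convex combinations. Section~\ref{sec:fd} treats algebras with finite-dimensional atomic part. Section~\ref{sec:general} deduces Theorem~\ref{thm:A} and Corollary~\ref{cor:B}. Section~\ref{sec:T}, which can be read independently, proves Theorem~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

We gather some convergence criteria for subalgebras, followed by the topological results that we need. Throughout, $M$ has separable predual and $\tau$ is a faithful normal tracial state. Central summands carry the normalized trace. Continuity of maps into $M$ refers to $\|\cdot\|_2$.

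\subsection{The space of von Neumann subalgebras}
Fix a $\|\cdot\|_2$-dense sequence $(x_j)_{j\geq1}$ in the unit ball $(M)_1$. The topology of $\Sub(M)$ is given by the metric
$$\rho(N,Q)=\sum_j2^{-j}\|E_N(x_j)-E_Q(x_j)\|_2.$$
By Connes' theorem \cite{Co}, the finite-dimensional subalgebras are dense in $\Sam(M)$. Under a surjective $*$-homomorphism, every element has a preimage of the same norm, which we call a \textbf{lift}.

Following \cite{HW}, write $N\subset\liminf N_n$ if $\dist_2(x,N_n)\to0$ for all $x\in N$. Write $\limsup N_n\subset N$ if all weak cluster points of bounded sequences $y_n\in N_n$ belong to $N$.

\begin{lemma}\label{lem:conv}
The following hold.
\begin{enumerate}
\item $N_n\to N$ if and only if $N\subset\liminf N_n$ and $\limsup N_n\subset N$.
\item Each of these two relations is preserved on multiplying by a central projection $f\in M$. In particular, $N\mapsto Nf$ is continuous.
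\item If $(N)_1$ and $(Q)_1$ are at Hausdorff distance at most $\varepsilon$ for $\|\cdot\|_2$, then $\rho(N,Q)\leq\sqrt{2\varepsilon}$.
\item Suppose that $\max_{i\in I_n}\rho(A_{n,i},N)\to0$, with $I_n$ finite, and that $y_n$ is a convex combination of elements of the $(A_{n,i})_1$. Then $y_n-E_N(y_n)\to0$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
If $E_N(x)=0$, then $|\tau(x^*y_n)|\leq\max_i\|E_{A_{n,i}}(x)\|_2\to0$. This proves (4), and the forward implication in (1) follows. Conversely, the first relation in (1) gives $E_{N_n}(x)\to x$ for $x\in N$. The second gives $\|E_{N_n}(x)\|_2^2=\tau(x^*E_{N_n}(x))\to0$ when $E_N(x)=0$. Statement (2) follows by taking lifts. For (3), if $\|x\|\leq1$ then
$$\|E_Nx-E_Qx\|_2^2=\langle x,E_Nx-E_QE_Nx\rangle+\langle x,E_Qx-E_NE_Qx\rangle\leq2\varepsilon.\qedhere$$
\end{proof}

\subsection{Hilbert manifolds}
We use the abbreviations AR and ANR for absolute retracts and absolute neighborhood retracts. Given an open cover $\mathcal U$, two maps are \textbf{$\mathcal U$-close} if their values at each point lie in a common member of $\mathcal U$. A family of sets is \textbf{discrete} if every point has a neighborhood meeting at most one of them.

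\begin{theorem}[Toru\'nczyk \cite{To}]\label{thm:Tor}
Let $X$ be a Polish ANR. Assume that, for every open cover $\mathcal U$ and every sequence of compact sets $C_k\subset X$, there are continuous maps $g_k:C_k\to X$, $\mathcal U$-close to the inclusions, such that $(g_k(C_k))_k$ is discrete. Then $X$ is an $\ell^2$-manifold. If moreover $X$ is an AR, then $X\cong\ell^2$.
\end{theorem}

We need the following special case of the approximation theorem for fine homotopy equivalences.

\begin{theorem}[Ferry \cite{Fe}]\label{thm:Fer}
Let $q:X\to X'$ and $j:X'\to X$ be continuous maps between $\ell^2$-manifolds, with $qj=\mathrm{id}$. Assume that, for every open cover $\mathcal U$ of $X'$, there is a homotopy from $\mathrm{id}_X$ to $jq$ each of whose tracks is mapped by $q$ into a member of $\mathcal U$. Then, for every open cover $\mathcal U$ of $X'$, the map $q$ is $\mathcal U$-close to a homeomorphism.
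\end{theorem}

The last ingredient is a version of Brown's theorem \cite{Br}. We give the proof because our spaces are not compact.

\begin{lemma}\label{lem:Brown}
Let $q_k:Z_{k+1}\to Z_k$, $k\geq0$, be continuous maps between Polish spaces. Assume that $q_k$ is a uniform limit of homeomorphisms for every compatible metric on $Z_k$. Then $\varprojlim(Z_k,q_k)\cong Z_0$.
\end{lemma}

\begin{proof}
Inductively choose complete metrics $D_k$ and homeomorphisms $h_k:Z_{k+1}\to Z_k$ such that $\sup D_k(h_k,q_k)\leq2^{-k}$ and both $h_k$ and $q_k$ are $1$-Lipschitz. To obtain $D_{k+1}$, add the two pull-backs of $D_k$ to any complete metric.

For $\omega\in\varprojlim(Z_k,q_k)$, put $\Phi(\omega)_k=\lim_nh_k\cdots h_{n-1}(\omega_n)$. Consecutive terms differ by at most $2^{-n}$. Hence $\Phi$ is a continuous map into $\varprojlim(Z_k,h_k)\cong Z_0$, and it moves the $k$-th coordinate by at most $2^{1-k}$. Exchanging the roles of $h_k$ and $q_k$ gives a map in the other direction. Both compositions move the $k$-th coordinate by at most $2^{2-k}$. Since the bonding maps are $1$-Lipschitz, both compositions are the identity.
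\end{proof}

\section{Convex combinations of subalgebras}\label{sec:mix}

The goal of this section is Proposition~\ref{prop:mix}, which approximates a convex combination of inclusions by a $*$-homomorphism. We start with two consequences of Popa's theorem \cite{Po}: if $M$ is a separable $\mathrm{II}_1$ factor and $\omega$ is a free ultrafilter, then $M^\omega$ contains a Haar unitary $v=(v_n)$ which is free from $M$. We take the $v_n$ unitary. Our reference for free probability is \cite{NS}.

The first lemma provides continuous polar decompositions. The same combination of Baire category and free perturbation is used for $W^*$-bundles in \cite{SW}.

\begin{lemma}\label{lem:polar}
Let $M$ be a $\mathrm{II}_1$ factor and $Z$ a $\sigma$-compact metric space. Let $x:Z\to M$ be continuous and norm-bounded on compact sets. Let $p,p'$ be continuous projection-valued maps with $\tau(p)=\tau(p')$ and $xp=p'x$, and let $\varepsilon:Z\to(0,1]$ be continuous. There is a continuous $x':Z\to M$, with $\|x'-x\|\leq\varepsilon$ pointwise, whose polar part $u$ is unitary, continuous, and satisfies $upu^*=p'$.
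\end{lemma}

\begin{proof}
Put $D(y)=p'yp+(1-p')y(1-p)$. For $C\subset Z$ compact and $m\geq1$, let $O$ be the set of $y\in(M)_1$ such that the kernel projection of $x+\varepsilon D(y)$ has trace less than $1/m$ at every point of $C$. The trace of the kernel projection of $a$ is $\inf_k\tau((1+ka^*a)^{-1})$, which is upper semicontinuous on bounded sets. Thus $O$ is open.

To see that $O$ is dense, fix $y\in(M)_1$ and $0<\delta<1$, and suppose that $(1-\delta)y+\delta v_n\notin O$ for all $n$. Take the limit along $\omega$ of witnessing points of $C$. At this limit point we obtain $a\in M$ and $\beta>0$ such that $a+\beta D(v)\in M^\omega$ has a kernel of trace at least $1/m$. For $|\lambda|=1$, the unitary $\lambda v$ is again Haar and free from $M$, so the same holds for $a+\lambda\beta D(v)$.

Free projections are in general position, so $p\wedge v^*(1-p')v=(1-p)\wedge v^*p'v=0$. Hence $D(v)$ is injective. The affiliated operator $D(v)^{-1}a$ therefore has infinitely many eigenprojections of trace at least $1/m$. This is impossible, because eigenprojections for distinct eigenvalues are independent and so their traces sum to at most $1$.

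By Baire's theorem, there is $y\in(M)_1$ such that $x'=x+\varepsilon D(y)$ is injective at every point of $Z$. Its polar part $u$ is unitary, and $x'p=p'x'$ gives $up=p'u$. If $\zeta_n\to\zeta$, continuity of $x'$ and $|x'|$ gives $(u(\zeta_n)-u(\zeta))|x'(\zeta)|\to0$. Since $|x'(\zeta)|$ has dense range, $u(\zeta_n)\to u(\zeta)$.
\end{proof}

Next we approximate a free circular element along a path.

\begin{lemma}\label{lem:path}
Let $M$ be a $\mathrm{II}_1$ factor and let $c$ be a circular element of variance $1$, free from $M$. There is a bounded continuous path $(c_s)_{s\geq1}$ in $M$ such that $\tau(P(c_s))\to\tau(P(c))$ as $s\to\infty$, for every $*$-polynomial $P$ with coefficients in $M$.
\end{lemma}

\begin{proof}
The algebras $v^kMv^{-k}$, $k=0,1,2$, are free. So we may take $c\in M^\omega$, represented by a bounded sequence. From this sequence choose $c_1,c_2,\dots$ inductively, so that the $*$-moments of degree at most $n$ of $(x_1,\dots,x_n,c_n,c_{n+1})$ are within $1/n$ of those of $(x_1,\dots,x_n,c_n,c)$. Then $(c_n,c_{n+1})$ converges in distribution, jointly with $M$, to a free circular pair which is free from $M$. Put $c_{n+\theta}=\cos(\pi\theta/2)c_n+\sin(\pi\theta/2)c_{n+1}$ for $0\leq\theta\leq1$.
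\end{proof}

Let $K$ be a locally finite simplicial complex whose vertices are indexed by positive integers. We write its points as probability vectors $t=(t_i)$, and $t\to\infty$ means that $t$ leaves every compact set. To each vertex attach a finite-dimensional $B_i\in\Sub(M)$. Let $B=\prod_iB_i$ be the algebra of bounded families, and put
$$m_t(b)=\sum_it_ib_i\in M\qquad(b\in B).$$

\begin{proposition}\label{prop:mix}
If $M$ is diffuse, there are unital $*$-homomorphisms $\pi_t:B\to M$, $t\in K$, with the following properties.
\begin{enumerate}
\item $\pi_t(b)$ is continuous in $t$ and depends only on the $b_i$ with $t_i>0$.
\item $\tau(f\pi_t(b))=\tau(fm_t(b))$ for every minimal central projection $f\in M$.
\item Suppose that $t^n\to\infty$ and $\max\{\rho(B_i,N):t^n_i>0\}\to0$ for some $N\in\Sub(M)$. Then $\pi_{t^n}(b^n)-m_{t^n}(b^n)\to0$ weakly for every bounded sequence $(b^n)$ in $B$.
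\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:conv}(2), the statement passes to countable direct sums. So we may assume that $M$ has diffuse center or is a $\mathrm{II}_1$ factor. Put $J_i(t)=[\sum_{k<i}t_k,\sum_{k\leq i}t_k)$.

We will use a diagonal principle, which follows by exhausting $K$ by compact sets. If countably many functions $g_j(t,s)$ tend to $0$ as $s\to\infty$, locally uniformly in $t$, then there is a continuous $s:K\to[1,\infty)$ such that $g_j(t,s(t))\to0$ as $t\to\infty$, for each $j$.

\medskip
\noindent\textbf{Diffuse center.} Identify the center with $\LL^\infty[0,1]$, and let $f_i(t,s)$ be the indicator function of $\{r:sr\bmod1\in J_i(t)\}$. It is continuous in $(t,s)$ and tends weakly to $t_i$ as $s\to\infty$, uniformly in $t$. Since the $B_i$ are finite-dimensional, the diagonal principle applies to
$$g_j(t,s)=\sup_{\|b\|\leq1}\Big|\tau\Big(x_j\sum_ib_i\big(f_i(t,s)-t_i\big)\Big)\Big|.$$
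Then $\pi_t(b)=\sum_ib_if_i(t,s(t))$ has the required properties.

\medskip
\noindent\textbf{Factors: the free model.} Choose a trace-preserving embedding of the hyperfinite algebra $(\overline\bigotimes_iB_i)\mathbin{\overline\otimes}\LL^\infty[0,1]$ into $M$. Define
$$\iota_t(b)=\sum_ib_i^{(i)}\otimes1_{J_i(t)},$$
where $b_i^{(i)}$ is the copy of $b_i$ in the $i$-th tensor factor. These unital $*$-homomorphisms satisfy (1) and (2). We will conjugate them to obtain (3).

Choose matrix units $(e_{kl})$ in each simple summand of each $B_i$. With $c$ as in Lemma~\ref{lem:path}, set
$$w=w_t(c)=\sum_i\ \sum_{\text{summands of }B_i}\tau(e_{11})^{-1/2}\sum_ke_{k1}\,c\,\iota_t(e_{1k}).$$
Inside $\iota_t$, the element $e_{1k}$ is placed in the $i$-th coordinate of $B$. The sum is finite, locally in $t$. Let $E$ be the conditional expectation onto $M$. For $x\in M$ we have $E(cxc^*)=E(c^*xc)=\tau(x)$ and $E(cxc)=0$. Therefore
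\begin{equation}\label{eq:cov}
E(w\iota_t(b)w^*)=m_t(b),\qquad E(w^*xw)=\iota_t\big((E_{B_i}x)_i\big),\qquad E(wxw)=0.
\end{equation}
In particular, $E(ww^*)=E(w^*w)=1$.

The expectation of a word in $c$, $c^*$ and elements of $M$ is the sum, over non-crossing pairings of the letters $c,c^*$, of the corresponding nested covariances. By multilinearity, the same rule holds for $w,w^*$. Thus $\tau((w^*w)^k)$ is the $k$-th Catalan number, and $|w|$ has the quarter-circular law $\mu$ on $[0,2]$.

Apply this rule to $(ww^*)^kw\,\iota_t(b)\,w^*(ww^*)^l$. In a given pairing, the pairs not enclosing $\iota_t(b)$ contribute $1$. The remaining pairs are nested, and their number is odd, say $2r+1$. By \eqref{eq:cov} they contribute $T_t^rm_t(b)$, where $T_t=\sum_it_iE_{B_i}$. Hence, for every real polynomial $g$, there is a real polynomial $R_g$, \emph{depending only on $g$}, such that
\begin{equation}\label{eq:model}
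E\big(g(ww^*)w\,\iota_t(b)\,w^*g(ww^*)\big)=R_g(T_t)m_t(b).
\end{equation}
Taking $b=1$ gives $R_g(1)=\int r^2g(r^2)^2\,d\mu(r)$.

\medskip
\noindent\textbf{Factors: returning to $M$.} The convergence in Lemma~\ref{lem:path} is uniform when the coefficients range over bounded $\|\cdot\|_2$-compact sets. Apply the diagonal principle to the moments just considered. We obtain a continuous, locally bounded family $W_t=w_t(c_{s(t)})\in M$ such that, as $t\to\infty$,
\begin{gather}
\tau((W_t^*W_t)^k)\to\int r^{2k}\,d\mu(r),\label{eq:mom}\\
\sup_{\|b\|\leq1}\big|\tau\big(x_j[V_t\iota_t(b)V_t^*-R_g(T_t)m_t(b)]\big)\big|\to0\label{eq:approx}
\end{gather}
for all $k$, $j$ and $g$, where $V_t=g(W_tW_t^*)W_t$.

By H\"older's inequality and \eqref{eq:mom}, both limits survive a perturbation of $W_t$ whose operator norm tends to $0$. By Lemma~\ref{lem:polar} with $p=p'=1$, we may therefore assume that the polar part $u_t$ of $W_t$ is unitary and continuous in $t$. Put $\pi_t(b)=u_t\iota_t(b)u_t^*$. Properties (1) and (2) are clear.

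Fix $0<\delta<1$. Odd polynomials are dense in $\LL^2(\mu)$, so we can choose $g$ with $\|1-rg(r^2)\|_{\LL^2(\mu)}<\delta$. Then $|R_g(1)-1|\leq3\delta$. By \eqref{eq:mom}, the law of $|W_t|$ converges to $\mu$ weakly and with all its moments. Hence eventually $\|u_t-V_t\|_2<\delta$, and then
\begin{equation}\label{eq:L1}
\|\pi_t(b)-V_t\iota_t(b)V_t^*\|_1\leq3\delta\qquad(\|b\|\leq1).
\end{equation}

Let $t^n$, $N$ and $b^n$ be as in (3), with $\|b^n\|\leq1$, and put $y_n=m_{t^n}(b^n)$. The self-adjoint contractions $T_{t^n}$ converge strongly to $E_N$ on $\LL^2(M)$. Also $y_n-E_N(y_n)\to0$ weakly, by Lemma~\ref{lem:conv}(4). It follows that $R_g(T_{t^n})y_n-R_g(1)y_n\to0$ weakly. With \eqref{eq:approx} and \eqref{eq:L1}, this gives
$$\limsup_n\big|\tau\big(x_j[\pi_{t^n}(b^n)-y_n]\big)\big|\leq6\delta.$$
Since $j$ and $\delta$ are arbitrary, (3) follows.
\end{proof}

\section{Algebras with finite-dimensional atomic part}\label{sec:fd}

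In this section $M_a=Mz$ is finite-dimensional, possibly zero, and $d=1-z\neq0$. Put $X=\Sam(M)$ and $Y=\Sub(Mz)$. We prove that $X$ is an $\ell^2$-manifold. We also compare it with the corresponding space for a smaller atomic part, in preparation for the limit argument of Section~\ref{sec:general}. For diffuse $M$, the space $Y$ is a point, and Subsection~\ref{sub:atomic} and the family $G$ below can be ignored.

\subsection{The atomic coordinate}\label{sub:atomic}
The compact Lie group $\mathcal U(Mz)$ has finitely many orbits on $Y$. So $Y$ is a finite disjoint union of compact homogeneous manifolds. On an open neighborhood of the diagonal of $Y\times Y$ there is a continuous map $\gamma$ into $\mathcal U(Mz)$ with
$$\gamma(y,y)=z,\qquad\gamma(y,y')\,y\,\gamma(y,y')^*=y'.$$
Indeed, one sets $\gamma(y,e^hye^{-h})=e^h$ for small $h$ orthogonal to the Lie algebra of the stabilizer of $y$. For $N\in X$ and $y$ near $Nz$, let $N^y$ be the conjugate of $N$ by $\gamma(Nz,y)+d$. It is continuous in $(N,y)$, and $N^yz=y$, $N^yd=Nd$.

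Fix a central projection $z'\leq z$ and put
$$X'=\{(y,P)\in Y\times\Sam(M(d+z')):yz'=Pz'\}.$$
Define $q:X\to X'$ and $j:X'\to X$ by
$$q(N)=(Nz,N(d+z')),\qquad j(y,P)=\{x\in M:xz\in y,\ x(d+z')\in P\}.$$
The algebra $j(y,P)$ is amenable, since it lies in $y\oplus Pd$. We write $\widehat N=jq(N)$, so that $N\subset\widehat N$.

\begin{lemma}\label{lem:fibre}
The maps $q$ and $j$ are continuous, and $qj=\mathrm{id}$.
\end{lemma}

\begin{proof}
The identity follows from $yz'=Pz'$. Let $(y_n,P_n)\to(y,P)$. Lemma~\ref{lem:conv} gives the continuity of $q$ and the relation $\limsup j(y_n,P_n)\subset j(y,P)$.

Given $x\in j(y,P)$, choose $a_n\in y_n$ and $b_n\in P_n$ converging to $xz$ and $x(d+z')$. Then $(b_n-a_n)z'\in y_nz'$ tends to $0$, and it does so in norm because $Mz$ is finite-dimensional. Adding a lift of this element to $a_n$, we arrange that $a_nz'=b_nz'$. Now $a_n+b_nd\in j(y_n,P_n)$ converges to $x$.
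\end{proof}

\subsection{A neighborhood retraction}
We follow Dugundji's extension scheme \cite{Du}, with Proposition~\ref{prop:mix} in place of convexity.

Embed $X$ as a closed subset of $\R^\N$. Since $Y$ is an ANR, the map $N\mapsto Nz$ extends continuously to an open neighborhood $O$ of $X$. If $Y$ is a point, we take $O=\R^\N$. Put $\Omega=O\times[0,1]$, identify $X$ with $X\times\{0\}$, and let $y:\Omega\to Y$ be the resulting extension. Fix a metric on $\Omega$ and put $\Delta(\xi)=\dist(\xi,X)$.

For $\xi\in\Omega\setminus X$, choose $Q\in X$ within $2\Delta(\xi)$ of $\xi$. Set $N_\xi=Q^{y(\xi)}$ if this is defined, and $N_\xi=y(\xi)\oplus\C d$ otherwise. Then $N_\xi z=y(\xi)$, and $N_\xi\to N$ whenever $\xi\to N\in X$. By density, there are a finite-dimensional $A\in X$ and a neighborhood of $\xi$, of radius less than $\Delta(\xi)/2$, on which $A^{y(\cdot)}$ is defined and is within $\Delta(\xi)$ of $N_\xi$ for $\rho$.

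As $\Omega\setminus X$ is separable and metrizable, these neighborhoods have a countable star-finite open refinement $(U_i)$. Its nerve $K_0$ is locally finite. Let $A_i$ be the algebra attached to one of the neighborhoods containing $U_i$. Choose a partition of unity $(t_i)$ with supports in the $U_i$, and put
$$A_i(\xi)=A_i^{y(\xi)},\qquad B_i=A_id,\qquad I(\xi)=\{i:t_i(\xi)>0\}.$$
By construction, if $\xi_n\to N\in X$, then $I(\xi_n)$ eventually avoids any given finite set, and
\begin{equation}\label{eq:vertices}
\max_{i\in I(\xi_n)}\rho(A_i(\xi_n),N)\to0.
\end{equation}

Let $K$ have two copies of each vertex of $K_0$, its simplices being the sets which project onto simplices of $K_0$. Attach $B_i$ to both copies of $i$, and apply Proposition~\ref{prop:mix} in $Md$. We write the elements of the product algebra as pairs $(b,b')$. For $\lambda\in[0,1]$, let $\pi_{\xi,\lambda}$ be the homomorphism at the point $((1-\lambda)t(\xi),\lambda t(\xi))$ of $K$. Define
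\begin{align*}
F(\xi,\lambda)&=\{a+\pi_{\xi,\lambda}(b,b):a\in y(\xi),\ a+b_i\in A_i(\xi)\},\\
G(\xi,\lambda)&=\{a+\pi_{\xi,\lambda}(b,b'):a\in y(\xi),\ a+b_i\in A_i(\xi),\ a+b_i'\in\widehat{A_i(\xi)}\},
\end{align*}
where the constraints are imposed for all $i\in I(\xi)$. These are finite-dimensional subalgebras of $M$. We have $F\subset G$, with equality when $\lambda=0$.

\begin{lemma}\label{lem:FG}
The unit balls of $F(\xi,\lambda)$ and $G(\xi,\lambda)$ are continuous in $(\xi,\lambda)$ for the Hausdorff distance. If $\xi_n\to N\in X$ and $\lambda_n\in[0,1]$ are arbitrary, then
$$F(\xi_n,\lambda_n)\to N,\qquad G(\xi_n,1)\to\widehat N,\qquad q(G(\xi_n,\lambda_n))\to q(N).$$
\end{lemma}

\begin{proof}
Near a given point, $I(\xi)$ is contained in a fixed finite set $J$, and $A_i(\xi)$ is defined for all $i\in J$. Every $a\in y(\xi)$ lifts to $A_i(\xi)$, so imposing the constraints for all $i\in J$ changes neither $F$ nor $G$.

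The solutions then form a $*$-subalgebra of the fixed finite-dimensional algebra $Mz\oplus\bigoplus_{i\in J}(B_i\oplus B_i)$, and this subalgebra depends continuously on $\xi$. Indeed, the constraints pass to limits. Conversely, a solution can be approximated at nearby parameters by approximating $a$, $a+b_i$ and $a+b_i'$ separately and correcting by lifts, as in Lemma~\ref{lem:fibre}. The unit balls of $F$ and $G$ are the images of the unit balls of these solution algebras. So the first assertion follows from Proposition~\ref{prop:mix}(1).

Now let $\xi_n\to N$; we mostly omit the index $n$. By \eqref{eq:vertices}, we have $A_i(\xi)\to N$, $\widehat{A_i(\xi)}\to\widehat N$ and $B_i\to Nd$, uniformly in $i\in I(\xi)$. For bounded sequences of solutions, Proposition~\ref{prop:mix}(3) gives
\begin{equation}\label{eq:weak}
a+\pi_{\xi,\lambda}(b,b')-\sum_it_i(\xi)\big[(1-\lambda)(a+b_i)+\lambda(a+b_i')\big]\to0\quad\text{weakly}.
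\end{equation}
By Lemma~\ref{lem:conv}(4), $\limsup F\subset N$ and $\limsup G\subset\widehat N$.

Let $x\in N$ be unitary and put $a=E_{y(\xi)}(xz)$. Add to $E_{A_i(\xi)}(x)$ a lift of $a-E_{A_i(\xi)}(x)z$. This produces elements $a+b_i\in A_i(\xi)$ of norm at most $1+o(1)$ which converge to $x$, uniformly in $i\in I(\xi)$. By \eqref{eq:weak}, $a+\pi_{\xi,\lambda}(b,b)\to x$ weakly. These elements have norm at most $1+o(1)$ and $x$ is unitary, so the convergence holds in $\|\cdot\|_2$. Hence $N\subset\liminf F$, and $F\to N$.

When $\lambda=1$, the same argument with $\widehat{A_i(\xi)}$ and $b'$ gives $G\to\widehat N$. For arbitrary $\lambda$, we have $N\subset\liminf G$ and $\limsup G\subset\widehat N$. Since $q(N)=q(\widehat N)$, Lemma~\ref{lem:conv}(2) gives $q(G)\to q(N)$.
\end{proof}

\subsection{Discrete approximation}
To verify Toru\'nczyk's condition, we insert into $F$ a small minimal projection which dominates a fixed projection. This adapts the marked projections of \cite[Section 3]{AFJ}.

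\begin{theorem}\label{thm:manifold}
The space $X$ is an $\ell^2$-manifold. If $\dim Mz\leq1$, then $X\cong\ell^2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:FG}, $F(\cdot,0)$ extends to a retraction of $\Omega$ onto $X$. So $X$ is a Polish ANR, and an AR if $\dim Mz\leq1$. It remains to check the hypothesis of Theorem~\ref{thm:Tor}. Let $\mathcal U$ and $(C_k)$ be given. Choose a $\frac12$-Lipschitz function $\varepsilon:X\to(0,1]$ such that each open ball $B_\rho(N,\varepsilon(N))$ lies in a member of $\mathcal U$. Lemma~\ref{lem:FG} and a partition of unity give a continuous $r:X\to(0,1]$ such that $\xi_N=(N,r(N))$ satisfies
$$\rho(F(\xi_N,\lambda),N)<\varepsilon(N)/2\qquad\text{for all }\lambda\in[0,1].$$

Choose a non-zero central projection $f\leq d$ such that $Mf$ is a factor or has diffuse center. Embed $\LL^\infty([0,1]^2)$ in $Mf$, preserving the normalized trace, and inside the center in the second case. Choose sets $[0,\frac12]\subset S_n\subset[0,1]$ of measure $\frac34$ such that $S_n\triangle S_m$ has measure $\frac14$ for $n\neq m$. For $N\in C_k$ and $n\geq1$, put
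$$\delta=\delta(N)=(\varepsilon(N)/12)^4,\qquad\lambda=3\delta/4,\qquad P=1_{[0,\delta]\times S_n}.$$

We define a projection $p$ commuting with $F(\xi_N,\lambda)$ and a unitary $u$, both continuous in $N\in C_k$, such that
$$upu^*=P,\qquad\|u-1\|_2\leq6\sqrt\delta.$$
If $Mf$ has diffuse center, take $p=P$ and $u=1$. If $Mf$ is a factor, take $p=\pi_{\xi_N,\lambda}(0,1)f$, which has the same trace as $P$ by Proposition~\ref{prop:mix}(2). Apply Lemma~\ref{lem:polar} in $Mf$ to $x=(f-P)(f-p)$, with tolerance $\sqrt\delta$. Then $\|x'-f\|_2\leq3\sqrt\delta$, and the polar part $u_0$ of $x'$ satisfies $\|u_0-x'\|_2=\|f-|x'|\|_2\leq\|f-x'\|_2$. Take $u=u_0+1-f$.

Now define a continuous map $H_{k,n}:C_k\to X$ by
$$H_{k,n}(N)=u\big(F(\xi_N,\lambda)(1-p)\oplus\C p\big)u^*.$$
The unit balls of $H_{k,n}(N)$ and $F(\xi_N,\lambda)$ are at Hausdorff distance at most $14\sqrt\delta$. By Lemma~\ref{lem:conv}(3), the two algebras are within $6\delta^{1/4}=\varepsilon(N)/2$ of each other. Hence $\rho(H_{k,n}(N),N)<\varepsilon(N)$.

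\medskip
\noindent\textbf{Claim.} \emph{If $n_l\to\infty$ and $\inf_l\varepsilon(N_l)>0$, then $Q_l=H_{k_l,n_l}(N_l)$ has no convergent subsequence.}

Let $\delta_0=\inf_l\delta(N_l)>0$ and $e=1_{[0,\delta_0]\times[0,1/2]}$. The projection $P_l=1_{[0,\delta(N_l)]\times S_{n_l}}$ is minimal in $Q_l$ and dominates $e$. Therefore $E_{Q_l}(e)=\frac{\tau(e)}{\tau(P_l)}P_l$. A convergent subsequence of $(Q_l)$ would thus give a convergent subsequence of $(P_l)$. But $\|P_l-P_m\|_2^2\geq\tau(f)\delta_0/4$ whenever $n_l\neq n_m$. This proves the Claim.

\medskip
By the Claim, for fixed $k$ the set $H_{k,n}(C_k)$ misses any given compact set once $n$ is large. So we can choose $n_1<n_2<\cdots$ such that the compact sets $H_{k,n_k}(C_k)$ are pairwise disjoint. If they did not form a discrete family, there would be $N_k\in C_k$ with $H_{k,n_k}(N_k)\to Q$ along a subsequence. Along it,
$$\varepsilon(Q)\leq\varepsilon(N_k)+\tfrac12\rho(N_k,Q)\leq\tfrac32\varepsilon(N_k)+o(1),$$
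which contradicts the Claim.
\end{proof}

The second family $G$ now yields the comparison that we need.

\begin{proposition}\label{prop:near}
For every open cover $\mathcal U$ of $X'$, the map $q:X\to X'$ is $\mathcal U$-close to a homeomorphism.
\end{proposition}

\begin{proof}
The map $Y\to\Sub(Mz')$ is equivariant between finite unions of homogeneous spaces. It is therefore locally trivial, and its fibers are finite disjoint unions of compact manifolds. Its pull-back $X'$ over the $\ell^2$-manifold $\Sam(M(d+z'))$ is thus an $\ell^2$-manifold.

By Lemma~\ref{lem:FG} and a partition of unity, there is a continuous $r:X\to(0,1]$ with the following property. For each $N$, a single member of $\mathcal U$ contains $q(N)$ and all the points $q(G((N,s),\lambda))$ with $0<s\leq r(N)$ and $\lambda\in[0,1]$. Evaluate $G((N,s),\lambda)$ along the polygonal path
$$(s,\lambda):\quad(0,0)\to(r(N),0)\to(r(N),1)\to(0,1),$$
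assigning the values $N$ and $\widehat N$ at its two ends. By Lemma~\ref{lem:FG}, this is a homotopy from $\mathrm{id}_X$ to $jq$. Theorem~\ref{thm:Fer} applies.
\end{proof}

\section{The homeomorphism type of $\Sam(M)$}\label{sec:general}

We now allow an arbitrary atomic part $Mz$ and exhaust it by finite-dimensional summands.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $d=1-z$. Choose central projections $z_k\uparrow z$ with $z_0=0$ and $Mz_k$ finite-dimensional. The space $Y=\Sub(Mz)$ is compact by \cite[Theorem A]{AFJ}. Put
$$X_k=\Sam(M(d+z_k)),\qquad Z_k=\{(y,P)\in Y\times X_k:yz_k=Pz_k\},$$
and define $q_k:Z_{k+1}\to Z_k$ by $q_k(y,P)=(y,P(d+z_k))$. By Theorem~\ref{thm:manifold}, $Z_0\cong Y\times\ell^2$.

We first show that $N\mapsto(Nz,N(d+z_k))_k$ is a homeomorphism of $\Sam(M)$ onto $\varprojlim Z_k$. It is continuous. Given a compatible sequence $(y,P_k)_k$, put
$$N=\{x\in M:x(d+z_k)\in P_k\text{ for all }k\}.$$
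Taking successive lifts shows that $N(d+z_k)=P_k$. By Lemma~\ref{lem:conv}(3), any subalgebra with these cut-downs is within $2\|z-z_k\|_2^{1/2}$ of $P_k\oplus\C(z-z_k)$. So $N$ is amenable, is determined by $(P_k)$, and depends continuously on $(P_k)$. The same uniqueness in $Mz$ gives $y=Nz$.

By Lemma~\ref{lem:Brown}, it remains to approximate $q_k$ uniformly by homeomorphisms, for a given compatible metric on $Z_k$. Use the notation $q:X_{k+1}\to X'$ and $\gamma$ of Section~\ref{sec:fd} for the algebra $M(d+z_{k+1})$, with $z'=z_k$. Let $\sigma:Z_k\to X'$ be given by $\sigma(y,P)=(yz_{k+1},P)$. For $\zeta=(y,P)\in Z_k$ and $\xi=(y',P')\in X'$, with $y'$ near $yz_{k+1}$, put
$$\Theta(\zeta,\xi)=(vyv^*,P')\in Z_k,\qquad v=\gamma(yz_{k+1},y')+z-z_{k+1}.$$
The map $\Theta$ is continuous and $\Theta(\zeta,\sigma(\zeta))=\zeta$. Fix $\eta>0$. Since $Y$ is compact, $\sigma$ is proper. Hence there is an open cover $\mathcal U$ of $X'$ such that $\Theta(\zeta,\xi)$ is defined and within $\eta$ of $\zeta$ whenever $\sigma(\zeta)$ and $\xi$ lie in a common member of $\mathcal U$.

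By Proposition~\ref{prop:near}, there is a homeomorphism $h:X_{k+1}\to X'$ which is $\mathcal U$-close to $q$. As $\sigma q_k(y,P)=q(P)$, the map
$$\widetilde h:Z_{k+1}\to Z_k,\qquad\widetilde h(y,P)=\Theta(q_k(y,P),h(P)),$$
is well defined and within $\eta$ of $q_k$. It has a continuous inverse. Indeed, from $\zeta\in Z_k$ one recovers $P=h^{-1}(\sigma(\zeta))$, then the unitary $v$, which depends only on $P$, and finally $y$, by conjugating the first coordinate of $\zeta$ by $v^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The conditions are sufficient by Theorem~\ref{thm:A}. If $M_d=0$, then $\Sam(M)$ is compact. If $\dim M_a\geq2$, choose a central projection $f$ with $2\leq\dim Mf<\infty$. The function $N\mapsto\dim Nf$ is locally constant and not constant on $\Sam(M)$, so this space is disconnected.
\end{proof}

\section{Property (T) and local connectedness}\label{sec:T}

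Finally we show that Corollary~\ref{cor:B} does not extend to the space of all subalgebras. For $N\in\Sub(\LL(\Gamma))$, consider the normalized positive definite function used in \cite{AJ},
$$\varphi_N(g)=\tau(\lambda_g^*E_N(\lambda_g))=\|E_N(\lambda_g)\|_2^2=1-\dist_2(\lambda_g,N)^2.$$
The next lemma shows that, near $\LL(\Lambda)$, its values on the normalizer of $\Lambda$ have a gap.

\begin{lemma}\label{lem:gap}
Let $\Lambda\leq\Gamma$ be as in Theorem~\ref{thm:C}. There is an open set $\mathcal V\subset\Sub(\LL(\Gamma))$, containing every $N\supset\LL(\Lambda)$, such that for all $N\in\mathcal V$,
$$\varphi_N>0.95\ \text{ on }\Lambda,\qquad\varphi_N(g)\notin[0.05,0.95]\ \text{ for all }g\in N_\Gamma(\Lambda).$$
\end{lemma}

\begin{proof}
Put $\varepsilon=1/20$. By property (T), there are a finite set $S\subset\Lambda$ and $\delta>0$ such that $\varphi_N>1-\delta$ on $S$ implies $\varphi_N\geq1-\varepsilon^2$ on $\Lambda$. Let $\mathcal V$ be the open set defined by the first condition.

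Fix $N\in\mathcal V$ and $g\in N_\Gamma(\Lambda)$, and put $x=E_N(\lambda_g)$. Let $h\in\Lambda$ and $h'=ghg^{-1}\in\Lambda$. Replacing $\lambda_h$ and $\lambda_{h'}$ by their expectations onto $N$, we get
$$\|E_N(\lambda_{gh})-x\lambda_h\|_2\leq2\varepsilon,\qquad\|E_N(\lambda_{h'g})-\lambda_{h'}x\|_2\leq2\varepsilon.$$
Since $gh=h'g$, it follows that $\|[\lambda_g^*x,\lambda_h]\|_2\leq4\varepsilon$ for all $h\in\Lambda$.

The element of least norm in the closed convex hull of the $\Lambda$-conjugates of $\lambda_g^*x$ commutes with $\Lambda$. By the hypothesis on conjugacy classes it is a scalar, namely $\tau(\lambda_g^*x)=\varphi_N(g)$. Thus
$$\varphi_N(g)-\varphi_N(g)^2=\|\lambda_g^*x-\varphi_N(g)\|_2^2\leq16\varepsilon^2=0.04<0.05\cdot0.95.\qedhere$$
\end{proof}

Rounding $\varphi_N$ to $0$ or $1$ now gives the retraction.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $N\in\mathcal V$, put $H(N)=\{g\in N_\Gamma(\Lambda):\varphi_N(g)>1/2\}$. The function $g\mapsto\dist_2(\lambda_g,N)$ is symmetric and subadditive. By Lemma~\ref{lem:gap}, $H(N)$ is therefore a subgroup containing $\Lambda$, and each condition $g\in H(N)$ is clopen in $\mathcal V$. So $N\mapsto H(N)/\Lambda$ is a continuous map $\mathcal V\to\Sub(G)$. It is a left inverse of the continuous map $H/\Lambda\mapsto\LL(H)$, which proves the first assertion.

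Local connectedness passes to open subsets and to retracts. The space $\Sub(G)$ is compact and totally disconnected, so it is locally connected only if it is finite. This forces $G$ to be finite.

For $\Gamma=\mathrm{PSL}_n(\Z)$ with $n\geq5$, let $\Lambda$ be the image of
$$\left\{\begin{pmatrix}A&T\\0&I_{n-3}\end{pmatrix}:A\in\mathrm{SL}_3(\Z),\ T\in M_{3,n-3}(\Z)\right\}.$$
As a set, $\Lambda$ is a product of $n-3$ subgroups isomorphic to $\Z^3\rtimes\mathrm{SL}_3(\Z)$. These have property (T) \cite{BHV}, and hence so does $\Lambda$. An element with finite $\Lambda$-conjugacy class is represented by a matrix commuting with a finite-index subgroup of the displayed group. This matrix commutes with the Zariski closure $M_{3,n-3}(\C)\rtimes\mathrm{SL}_3(\C)$, so it is scalar. Finally, the lower diagonal block $\mathrm{SL}_{n-3}(\Z)$ normalizes $\Lambda$ and has infinite image in $G$.
\end{proof}

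\begin{thebibliography}{FLMP26}

\bibitem[AFJ26]{AFJ} T. Amrutam, P. Fima and Y. Jiang, \emph{Uniformly recurrent subalgebras in finite von Neumann algebras}, arXiv:2606.09673.

\bibitem[AHO25]{AHO} T. Amrutam, Y. Hartman and H. Oppelmayer, \emph{On the amenable subalgebras of group von Neumann algebras}, J. Funct. Anal. 288 (2025), 110718.

\bibitem[AJ26]{AJ} T. Amrutam and Y. Jiang, \emph{$C^*$-simplicity, confined subalgebras, and operator algebraic uniform recurrence}, arXiv:2604.18458.

\bibitem[BHV08]{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[Br60]{Br} M. Brown, \emph{Some applications of an approximation theorem for inverse limits}, Proc. Amer. Math. Soc. 11 (1960), 478--483.

\bibitem[Co76]{Co} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem[Du51]{Du} J. Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. 1 (1951), 353--367.

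\bibitem[Fe77]{Fe} S. Ferry, \emph{The homeomorphism group of a compact Hilbert cube manifold is an ANR}, Ann. of Math. 106 (1977), 101--119.

\bibitem[FLMP26]{FLMP} P. Fima, F. Le Ma\^itre, K. Mukherjee and I. Patri, \emph{Spaces of UCP maps and subalgebras of von Neumann algebras}, arXiv:2607.14358.

\bibitem[HW98]{HW} U. Haagerup and C. Winsl\o w, \emph{The Effros--Mar\'echal topology in the space of von Neumann algebras}, Amer. J. Math. 120 (1998), 567--617.

\bibitem[Je25]{Je} D. Jekel, \emph{The unitary group of a $\mathrm{II}_1$ factor is SOT-contractible}, arXiv:2508.05834.

\bibitem[NS06]{NS} A. Nica and R. Speicher, \emph{Lectures on the combinatorics of free probability}, Cambridge University Press, 2006.

\bibitem[Po95]{Po} S. Popa, \emph{Free-independent sequences in type $\mathrm{II}_1$ factors and related problems}, Ast\'erisque 232 (1995), 187--202.

\bibitem[Sel26]{SW} \emph{Selfless $\mathrm W^*$-bundles}, preprint, arXiv:2612.41588.

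\bibitem[Sh99]{Sh} D. Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. 166 (1999), 1--47.

\bibitem[To81]{To} H. Toru\'nczyk, \emph{Characterizing Hilbert space topology}, Fund. Math. 111 (1981), 247--262; correction, Fund. Math. 125 (1985), 89--93.

\end{thebibliography}
\end{document}
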